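\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ppar}[1]{(\!(#1)\!)}
\newcommand{\card}[1]{\left\lvert#1\right\rvert}
\newcommand{\cardsuchthat}[2]{\card{\left\{#1\ \middle\vert\ #2\right\}}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lastjump}{lastjump}
\DeclareMathOperator{\res}{res}

\title{Frobenius fixed points and the local--global principle for last jumps}
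\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Gundlach and Seguin proved that, for a finite $p$-group $G$ of nilpotency class at most~$2$,
  the number of $G$-extensions of $\F_q(T)$ with prescribed last ramification jumps is a product of local counts.
  We give a short proof, valid for every~$p$, which uses neither class field theory nor Witt vectors.
  Both sides are computed by counting fixed points of Frobenius over~$\bar\F_q$.
  The argument also allows the last jumps of all quotients of~$G$ to be prescribed simultaneously.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sn:intro}

Throughout, $q$ is a power of a prime~$p$, $k$ is an algebraic closure of~$\F_q$, and $K := \F_q(T)$.
We write $\Gamma_L$ for the absolute Galois group of a field~$L$, and all homomorphisms from profinite groups are continuous.
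Let $\Gamma := \Gamma_K$.
For each place~$\fp$ of~$K$, we identify $\Gamma_\fp := \Gamma_{K_\fp}$ with a decomposition subgroup of~$\Gamma$.
The \emph{last jump} of a homomorphism~$\rho$ from~$\Gamma_\fp$ to a finite group is
\[
  \lastjump \rho := \inf \{ w \geq 0 \mid \rho(\Gamma_\fp^w) = 1 \},
\]
where the $\Gamma_\fp^w$ are the ramification subgroups in the upper numbering.

\medskip

The purpose of this note is to give a simpler proof of the following theorem of Gundlach and Seguin.

\begin{theorem}[{\cite[Theorem~1.1]{GS26}}]
  \label{thm:main}
  Let $G$ be a finite $p$-group of nilpotency class~$\leq 2$.
  For each place~$\fp$ of~$K$, let $v_\fp \in \Q_{\geq 0}$, with $v_\fp = 0$ for almost all~$\fp$.
  Then
  \begin{align*}
    &\frac1{\card G}
    \cardsuchthat{\rho \in \Hom(\Gamma, G)}{\forall \fp,\ \lastjump(\rho|_{\Gamma_\fp}) = v_\fp}
    \\ ={}&
    \prod_\fp
    \frac1{\card G}
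    \cardsuchthat{\rho_\fp \in \Hom(\Gamma_\fp, G)}{\lastjump \rho_\fp = v_\fp}.
  \end{align*}
  The left-hand side and each factor on the right are nonnegative integers, and the factors with $v_\fp = 0$ are equal to~$1$.
\end{theorem}

The proof also yields a refinement, Theorem~\ref{thm:quotients}, in which the last jump of $\rho \bmod M$ is prescribed for every normal subgroup~$M$ of~$G$.

\subsection{Relation with previous results}

For odd~$p$, Theorem~\ref{thm:main} was first obtained in~\cite{GS25}, by means of the Lazard correspondence and Abrashkin's nilpotent Artin--Schreier theory.
The proof in~\cite{GS26} covers all~$p$.
It uses class field theory to reduce the theorem to a local statement: the least last jump among the lifts of an abelian extension is unchanged by unramified twists.
That statement is proved by extending the commutator pairing to modules of Witt vectors, constructing an explicit cochain, and bounding its ramification with the conductor formula of Kanesaka and Sekiguchi~\cite{KS}.

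We do not need any of these steps.
Apart from the basic properties of ramification groups, our inputs are Artin--Schreier theory in degree~$p$ and the vanishing of $H^2(\Gamma_L, \F_p)$ in characteristic~$p$.

Several ideas are borrowed.
As in~\cite{GS25,GS26}, we organize homomorphisms to~$G$ into orbits under central twists.
The local--global bijection over~$k$ (Lemma~\ref{lem:harbater}) goes back to Harbater~\cite{Har}; see also Katz~\cite{Katz} and Bell~\cite{Bell}.
We include the usual short proof.
Counting fixed points of a Frobenius map~$F$ through the surjectivity of $F-1$ is the method of Lang~\cite{Lang}.
Our contribution is to apply this method to the present problem, and to obtain the surjectivity from a symmetry of~$k\ppar t$ instead of a conductor formula.

\subsection{Strategy of proof}

Let $N$ be the center of~$G$, so that $Q := G/N$ is abelian.
A homomorphism $\Gamma \to G$ amounts to a homomorphism $r \colon \Gamma_{k(T)} \to G$ and an element $g \in G$ such that Frobenius sends $r$ to $g^{-1} r g$.
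Once $g$ and $r \bmod N$ are fixed, this condition is a linear equation
\[
  Fa - a = b
\]
in a group~$A$ of $N$-valued homomorphisms with bounded last jumps.
If $F-1$ is surjective on~$A$, the number of solutions does not depend on~$b$.
The count is then $\card G$ times the number of Frobenius fixed points on a set of \emph{abelian} data over~$k$.
The same holds locally, and over~$k$ the global data are just tuples of local data.

It remains to prove the surjectivity, for which we use that the last jump is unchanged when the uniformizer is rescaled.

\begin{theorem}
  \label{thm:lang}
  Let $N$ be a finite abelian $p$-group, let $q'$ be a power of~$q$, and let $F$ be the automorphism of~$k\ppar t$ that raises each coefficient to the power~$q'$.
  If a subgroup $A \subseteq \Hom(\Gamma_{k\ppar t}, N)$ is stable under~$F$ and under the substitutions $t \mapsto \lambda t$ for all $\lambda \in k^\times$, then $F - 1 \colon A \to A$ is surjective.
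\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sn:prelim} collects classical facts.
Section~\ref{sn:abstract} proves a local--global principle for local conditions on which $F-1$ is surjective.
Section~\ref{sn:lang} proves Theorem~\ref{thm:lang} and deduces Theorem~\ref{thm:main}.
Section~\ref{sn:general} contains the refinement mentioned above.

\subsection{Terminology and notation}

Let $I := \Gamma_{k(T)} \subseteq \Gamma$, and let $I_\fp := \Gamma_\fp \cap I$ be the inertia group at~$\fp$.
Let $d_\fp$ be the degree of~$\fp$.
We fix $\phi \in \Gamma$ acting on~$k$ by $c \mapsto c^q$, and $\phi_\fp \in \Gamma_\fp$ acting on~$k$ by $c \mapsto c^{q^{d_\fp}}$.
Each of them generates a copy of~$\widehat\Z$, and
\[
  \Gamma = I \rtimes \phi^{\widehat\Z},
  \qquad
  \Gamma_\fp = I_\fp \rtimes \phi_\fp^{\widehat\Z}.
\]
For a finite group~$G$, we define operators $F$ on $\Hom(I, G)$ and $F_\fp$ on $\Hom(I_\fp, G)$ by
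\[
  (Fr)(\tau) := r(\phi^{-1} \tau \phi),
  \qquad
  (F_\fp r)(\tau) := r(\phi_\fp^{-1} \tau \phi_\fp).
\]
The set of fixed points of~$F$ in a set~$Y$ is denoted by~$Y^F$.
Homomorphisms to abelian groups are often written additively.

\section{Preliminaries}
\label{sn:prelim}

In this section, $G$ is an arbitrary finite $p$-group.

\subsection{Central twists}
\label{subsn:twists}

Let $C$ be a central subgroup of~$G$ and let $L$ be a field of characteristic~$p$.
The group $\Hom(\Gamma_L, C)$ acts freely on $\Hom(\Gamma_L, G)$ by pointwise multiplication.
Its orbits are the nonempty fibers of the map $\Hom(\Gamma_L, G) \to \Hom(\Gamma_L, G/C)$.
If $\card C = p$, this map is surjective, because the obstruction to lifting lies in $H^2(\Gamma_L, \F_p) = 0$; see \cite[(6.1.2)]{NSW}.

\subsection{Artin--Schreier theory and the last jump}
\label{subsn:as}

An automorphism~$\alpha$ of~$L$ acts on $\Hom(\Gamma_L, N)$, for $N$ abelian, by $(\alpha a)(\tau) := a(\tilde\alpha^{-1} \tau \tilde\alpha)$, where $\tilde\alpha$ is any extension of~$\alpha$ to the separable closure.
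With $\wp(y) := y^p - y$, Artin--Schreier theory gives an isomorphism $\Hom(\Gamma_L, \F_p) \simeq L/\wp(L)$, compatible with automorphisms and extensions of~$L$.

For $L = k\ppar t$, the map~$\wp$ is surjective on~$k[[t]]$, and $c^p t^{-pn} \equiv c t^{-n}$ modulo~$\wp(L)$.
Moreover, no element of~$\wp(L)$ has a pole of order prime to~$p$.
Hence
\begin{equation}
  \label{eq:as}
  \Hom(\Gamma_{k\ppar t}, \F_p) \simeq \bigoplus_{n \geq 1,\ p \nmid n} k\, t^{-n}.
\end{equation}
The last jump of a nonzero element of the right-hand side is the order of its pole \cite[Chap.~IV, \S2, Exercise~5]{Serre}.

If $t$ is a uniformizer of~$K_\fp$, the completion of the maximal unramified extension of~$K_\fp$ is~$k\ppar t$, on which $\phi_\fp$ acts by raising the coefficients to the power~$q^{d_\fp}$.
This identifies $I_\fp$ with $\Gamma_{k\ppar t}$, and the $\Gamma_\fp^w$ ($w \geq 0$) with its ramification subgroups.
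So the last jump makes sense for $r \in \Hom(I_\fp, G)$, and for $v \geq 0$ we have
\[
  \lastjump r \leq v
  \iff
  r(\Gamma_\fp^w) = 1 \text{ for all } w > v.
\]
A $p$-extension has no tame ramification, so $\lastjump r = 0$ only for the trivial homomorphism.

\begin{lemma}
  \label{lem:finite}
  For each $v \geq 0$, only finitely many $\rho \in \Hom(\Gamma_\fp, G)$ have last jump~$\leq v$.
\end{lemma}

\begin{proof}
  If $G = \F_p$, then $\rho|_{I_\fp}$ is fixed by~$F_\fp$.
  By~\eqref{eq:as}, it is given by a polynomial in~$t^{-1}$ of degree~$\leq v$ over~$\F_{q^{d_\fp}}$, and there are only $p$ possible values of~$\rho(\phi_\fp)$.
  In general, take a central subgroup~$C$ of order~$p$ and use induction on~$\card G$: two homomorphisms of last jump~$\leq v$ that agree modulo~$C$ differ by a $C$-valued homomorphism of last jump~$\leq v$.
\end{proof}

\subsection{The local--global bijection over $k$}

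The $d_\fp$ places of~$k(T)$ above~$\fp$ are permuted cyclically by~$\phi$.
The groups $\phi^{-j} I_\fp \phi^j$, for $0 \leq j < d_\fp$, are therefore decomposition subgroups of~$I$ at these places.
Restriction to these subgroups is the map
\[
  \res \colon \Hom(I, G) \longrightarrow \sideset{}{'}\prod_\fp \Hom(I_\fp, G)^{d_\fp},
  \qquad
  r \longmapsto \bigl( (F^j r)|_{I_\fp} \bigr)_{\fp,\ 0 \leq j < d_\fp},
\]
where the prime means that almost all components are trivial.

\begin{lemma}[Harbater]
  \label{lem:harbater}
  The map $\res$ is bijective.
\end{lemma}

\begin{proof}
  Let $t_x$ be a uniformizer at $x \in \mathbb P^1(k)$.
  By partial fractions, taking principal parts is an isomorphism
  \[
    k(T)/k \simeq \bigoplus_x k\ppar{t_x}/k[[t_x]],
  \]
  and it commutes with~$\wp$.
  Since $\wp$ is surjective on~$k$ and on each~$k[[t_x]]$, passing to the cokernels of~$\wp$ gives the case $G = \F_p$.

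  In general, take a central subgroup~$C$ of order~$p$.
  By induction, $\res$ is bijective for~$G/C$, so it suffices to compare the fibers above $\bar r \in \Hom(I, G/C)$ and above~$\res \bar r$.
  By Subsection~\ref{subsn:twists}, the first fiber is nonempty, and the two fibers are torsors under $\Hom(I, C)$ and $\bigoplus_\fp \Hom(I_\fp, C)^{d_\fp}$, respectively.
  These groups are identified by~$\res$, and the map between the fibers is equivariant, hence bijective.
\end{proof}

\section{An abstract local--global principle}
\label{sn:abstract}

From now on, $G$ is a finite $p$-group of nilpotency class~$\leq 2$, $N$ is its center, and $Q := G/N$ is the abelian quotient.
The following definition and lemma are stated for $(\Gamma, I, \phi, F)$, and they apply verbatim to $(\Gamma_\fp, I_\fp, \phi_\fp, F_\fp)$.

\begin{definition}
  \label{def:adm}
  For a subset $X \subseteq \Hom(I, G)$, let $A := X \cap \Hom(I, N)$ and let $\bar X$ be the image of~$X$ in $\Hom(I, Q)$.
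  We call $X$ \emph{admissible} if:
  \begin{enumerate}[label=(\alph*)]
    \item \label{adm:stable}
      $X$ is stable under~$F$ and under conjugation by~$G$;
    \item \label{adm:fibers}
      $A$ is a subgroup of $\Hom(I, N)$, and each fiber of $X \to \bar X$ is an $A$-orbit;
    \item \label{adm:lang}
      $F - 1 \colon A \to A$ is surjective.
  \end{enumerate}
\end{definition}

\begin{lemma}
  \label{lem:count}
  If $X$ is admissible, then for each $g \in G$,
  \[
    \cardsuchthat{\rho \in \Hom(\Gamma, G)}{\rho|_I \in X,\ \rho(\phi) = g}
    =
    \bigl| A^F \bigr| \cdot \bigl| \bar X^F \bigr|.
  \]
\end{lemma}

\begin{proof}
  As $\Gamma = I \rtimes \phi^{\widehat\Z}$, we are counting the $r \in X$ such that
  \begin{equation}
    \label{eq:descent}
    Fr = g^{-1} r g.
  \end{equation}
  Since $Q$ is abelian, the reduction of such an~$r$ lies in~$\bar X^F$.
  Conversely, fix $\bar r \in \bar X^F$ and a lift $r_0 \in X$.
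  Both $F r_0$ and $g^{-1} r_0 g$ are lifts of~$\bar r$ in~$X$, so $g^{-1} r_0 g = b \cdot F r_0$ for some $b \in A$.
  The lifts of~$\bar r$ in~$X$ are the $r = a \cdot r_0$ with $a \in A$, and for these
  \[
    Fr = Fa \cdot F r_0,
    \qquad
    g^{-1} r g = a \cdot b \cdot F r_0.
  \]
  Thus \eqref{eq:descent} reads $Fa - a = b$.
  By~\ref{adm:lang}, its solutions form a coset of~$A^F$.
\end{proof}

\begin{theorem}
  \label{thm:abstract}
  For each~$\fp$, let $X_\fp \subseteq \Hom(I_\fp, G)$ be admissible, with $X_\fp = \{1\}$ for almost all~$\fp$.
  Then
  \[
    \frac1{\card G}
    \cardsuchthat{\rho \in \Hom(\Gamma, G)}{\forall \fp,\ \rho|_{I_\fp} \in X_\fp}
    =
    \prod_\fp
    \frac1{\card G}
    \cardsuchthat{\rho_\fp \in \Hom(\Gamma_\fp, G)}{\rho_\fp|_{I_\fp} \in X_\fp},
  \]
  provided that the sets on the right are finite.
  Each factor is an integer, equal to~$1$ if $X_\fp = \{1\}$.
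\end{theorem}

\begin{proof}
  Let $X := \res^{-1}\bigl(\prod_\fp X_\fp^{d_\fp}\bigr)$.
  If $r = \rho|_I$ for some $\rho \in \Hom(\Gamma, G)$, then each $F^j r$ is conjugate to~$r$.
  So the left-hand side counts the~$\rho$ with $\rho|_I \in X$.

  We check that $X$ is admissible.
  By Lemma~\ref{lem:harbater} for $G$, $N$ and~$Q$, the map $\res$ identifies
  \[
    X = \prod_\fp X_\fp^{d_\fp},
    \qquad
    A = \prod_\fp A_\fp^{d_\fp},
    \qquad
    \bar X = \prod_\fp \bar X_\fp^{\,d_\fp}.
  \]
  This gives \ref{adm:fibers} and the stability under conjugation.
  Fix~$\fp$, put $d := d_\fp$, and write $\phi_\fp = \phi^d u$ with $u \in I$.
  If the $\fp$-component of~$r$ is $(r_0, \dots, r_{d-1})$, then that of~$Fr$ is
  \[
    \bigl( r_1, \dots, r_{d-1},\ r(u) \, (F_\fp r_0) \, r(u)^{-1} \bigr).
  \]
  Hence $X$ is stable under~$F$, proving~\ref{adm:stable}.
  For homomorphisms to~$N$ or~$Q$, the conjugation disappears, and $F$ acts on the $\fp$-component by
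  \begin{equation}
    \label{eq:shift}
    (a_0, \dots, a_{d-1}) \longmapsto (a_1, \dots, a_{d-1}, F_\fp a_0).
  \end{equation}
  Given $(b_0, \dots, b_{d-1}) \in A_\fp^d$, we obtain a preimage under $F-1$ by choosing $a_0 \in A_\fp$ with $F_\fp a_0 - a_0 = \sum_j b_j$ and setting $a_j := a_0 + b_0 + \dots + b_{j-1}$.
  This proves~\ref{adm:lang}.

  Finally, the fixed points of~\eqref{eq:shift} are the constant tuples whose entry is fixed by~$F_\fp$, so
  \[
    \bigl| A^F \bigr| \cdot \bigl| \bar X^F \bigr|
    =
    \prod_\fp \bigl| A_\fp^{F_\fp} \bigr| \cdot \bigl| \bar X_\fp^{F_\fp} \bigr|.
  \]
  By Lemma~\ref{lem:count}, summed over $g \in G$, this is the asserted identity, factor by factor.
\end{proof}

\section{Rescaling the uniformizer}
\label{sn:lang}

\begin{proof}[Proof of Theorem~\ref{thm:lang}]
  In the exact sequence
  \[
    0 \longrightarrow A[p] \longrightarrow A \overset{p}\longrightarrow pA \longrightarrow 0,
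  \]
  the outer terms satisfy the same hypotheses as~$A$.
  If $F-1$ is surjective on both, then it is surjective on~$A$.
  By induction on the exponent of~$A$, we may thus assume that $pA = 0$, and then replace $N$ by $N[p] \simeq \F_p^m$.
  By~\eqref{eq:as}, we now have
  \[
    A \subseteq \bigoplus_{n \geq 1,\ p \nmid n} k^m \, t^{-n},
  \]
  where $F$ raises all coordinates to the power~$q'$, and $\lambda \in k^\times$ multiplies the $n$-th summand by~$\lambda^{-n}$.

  The group~$k^\times$ acts transitively on the nonzero elements of~$k\,t^{-n}$, and the kernel of the action has order~$n$ because $p \nmid n$.
  So the $k\,t^{-n}$ are simple and pairwise non-isomorphic $\F_p[k^\times]$-modules.
  A submodule of a semisimple module is the direct sum of its intersections with the isotypic components, whence
  \[
    A = \bigoplus_n V_n \, t^{-n}
  \]
  for subgroups $V_n \subseteq k^m$.
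  Each $V_n$ is stable under all~$\lambda^{-n}$, so it is a $k$-subspace.
  It is also stable under~$F$, so its reduced row echelon basis is fixed by~$F$, by the uniqueness of that basis.
  In this basis, $F-1$ acts on each coordinate by $c \mapsto c^{q'} - c$, which is surjective on~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $v \geq 0$, consider the set
  \[
    X_\fp(v) := \{ r \in \Hom(I_\fp, G) \mid r(\Gamma_\fp^w) = 1 \text{ for all } w > v \}
  \]
  of homomorphisms with last jump~$\leq v$.
  It satisfies condition~\ref{adm:stable} of Definition~\ref{def:adm} because each $\Gamma_\fp^w$ is normal in~$\Gamma_\fp$.
  It satisfies~\ref{adm:fibers} because, if two of $a$, $r$ and $a \cdot r$ are trivial on~$\Gamma_\fp^w$, then so is the third.
  The substitutions $t \mapsto \lambda t$ preserve the valuation of~$k\ppar t$, hence the ramification filtration, so \ref{adm:lang} follows from Theorem~\ref{thm:lang}.
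  Thus $X_\fp(v)$ is admissible, and $X_\fp(0) = \{1\}$.
  By Lemma~\ref{lem:finite} and Theorem~\ref{thm:abstract}, Theorem~\ref{thm:main} holds with ``$\leq v_\fp$'' in place of ``$= v_\fp$''.

  If $v_\fp = 0$, these two conditions agree.
  If $v_\fp > 0$, Lemma~\ref{lem:finite} provides $v_\fp' \in [0, v_\fp)$ such that no element of $\Hom(\Gamma_\fp, G)$ has its last jump in $(v_\fp', v_\fp)$.
  On $\Hom(\Gamma_\fp, G)$, we then have the identity of indicator functions
  \[
    \mathbf 1_{\lastjump = v_\fp}
    =
    \mathbf 1_{\lastjump \leq v_\fp} - \mathbf 1_{\lastjump \leq v_\fp'}.
  \]
  Substitute this on both sides of the desired formula, at the finitely many~$\fp$ with $v_\fp > 0$, and expand.
  The resulting terms agree by the previous paragraph.
  Each local factor is nonnegative, and it is either~$1$ (if $v_\fp = 0$) or a difference of two integers.
\end{proof}

\begin{remark}
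  By Lemma~\ref{lem:count}, the value of Frobenius is equidistributed in~$G$ among the homomorphisms counted in Theorem~\ref{thm:main}.
  Dividing by~$\card G$ therefore has the same effect as imposing $\rho(\phi) = 1$ globally, or $\rho_\fp(\phi_\fp) = 1$ locally.
\end{remark}

\section{A generalization of Theorem~\ref*{thm:main}}
\label{sn:general}

The proof applies without change when the ramification of every quotient is controlled as well.

\begin{theorem}
  \label{thm:quotients}
  Let $G$ be a finite $p$-group of nilpotency class~$\leq 2$.
  For each place~$\fp$ and each normal subgroup~$M$ of~$G$, let $v_{\fp,M} \in \Q_{\geq 0}$, and assume that almost all of these numbers are zero.
  Then
  \begin{align*}
    &\frac1{\card G}
    \cardsuchthat{\rho \in \Hom(\Gamma, G)}{\forall \fp,\ \forall M,\ \lastjump(\rho|_{\Gamma_\fp} \bmod M) = v_{\fp,M}}
    \\ ={}&
    \prod_\fp
    \frac1{\card G}
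    \cardsuchthat{\rho_\fp \in \Hom(\Gamma_\fp, G)}{\forall M,\ \lastjump(\rho_\fp \bmod M) = v_{\fp,M}},
  \end{align*}
  and all the factors are nonnegative integers.
\end{theorem}

\begin{proof}
  Let $X_\fp$ be the set of $r \in \Hom(I_\fp, G)$ such that $r(\Gamma_\fp^w) \subseteq M$ for all~$M$ and all $w > v_{\fp,M}$.
  Condition~\ref{adm:stable} of Definition~\ref{def:adm} holds because $\Gamma_\fp^w$ is normal in~$\Gamma_\fp$ and $M$ is normal in~$G$.
  Condition~\ref{adm:fibers} holds because, if two of $a$, $r$ and $a \cdot r$ send $\Gamma_\fp^w$ into~$M$, then so does the third.
  Condition~\ref{adm:lang} again follows from Theorem~\ref{thm:lang}.
  Taking $M = 1$ shows that $X_\fp \subseteq X_\fp(v_{\fp,1})$, so the local counts are finite and $X_\fp = \{1\}$ for almost all~$\fp$.
  Theorem~\ref{thm:abstract} now gives the formula with inequalities.
  We pass to equalities as before, in each nonzero variable~$v_{\fp,M}$, using Lemma~\ref{lem:finite} for~$G/M$.
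\end{proof}

These last jumps only detect the normal closures in~$G$ of the groups~$\rho(\Gamma_\fp^w)$.
The discriminant depends on the orders of the groups themselves, and for it the local--global principle can fail \cite[Section~6]{GS26}.

\end{document}
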